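\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sgn}{\mathop{\rm sign}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Opinion shifts on sparse networks: from the two-thirds law to
hub-dominated peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michard and Bouchaud predicted from the fully connected Random Field Ising
Model that the speed of a collective change of opinion has a peak whose
height $h$ and width $w$ obey $h\sim w^{-2/3}$. They expected this law to
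fail only on low-dimensional lattices. We determine the relation rigorously
on sparse random networks with an arbitrary distribution of degrees $k$, for
symmetric unimodal preferences. Near the critical point, $1/h$ is of the
order of $\langle k^{3/2}\min(1,kh^2w^2)\rangle$. The two-thirds law
therefore holds if and only if $\langle k^{5/2}\rangle$ is finite. For a
degree exponent $5/2<\gamma<7/2$ it is replaced by $h\sim w^{-\kappa}$ with
$\kappa=(2\gamma-5)/(2\gamma-4)$, and we compute the shape of the peak. When
$\langle k^{3/2}\rangle$ is infinite, any amount of imitation produces a
jump. We also locate the critical point exactly, which proves a conjecture of
Dhar, Shukla and Sethna, and we extend the height--width relation to networks
with communities.
\end{abstract}
\maketitle

\section{Introduction}

People who decide whether to buy a product, or to abandon a custom, look at
what their acquaintances do. A population can then respond to a slow change
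of circumstances much more sharply than its members would separately
\cite{Granovetter}. Individual preferences and social links are seldom
observed, so one would like to recognize imitation from aggregate curves
alone. This requires a prediction that is insensitive to the unobserved
details, and a knowledge of where that insensitivity ends.

Michard and Bouchaud \cite{MB} drew such a prediction from the driven
zero-temperature Random Field Ising Model ({\sc rfim}) \cite{Sethna}. As
imitation approaches a critical strength, the rate of change of opinion
develops a peak of height $h$ and width $w$. On the complete graph,
$h\sim w^{-\kappa}$ with $\kappa=2/3$. They found compatible exponents in
data on births, cell phones and applause. They also expected the exponent and
the shape of the peak to be the same on all graphs other than lattices of
dimension below six. Later reviews retain the value $2/3$
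\cite{Castellano,Bouchaud}.

For sparse graphs, Dhar, Shukla and Sethna \cite{DSS} obtained exact
self-consistent equations on the Bethe lattice. They noticed that these have
a symmetric solution when the field equals the coupling. For Gaussian
disorder and degrees four and five, they checked that this solution gives the
critical point, with mean-field exponents, and they conjectured the same for
all larger degrees. The role of small degrees was examined further in
\cite{Handford,ST}. Dorogovtsev, Goltsev and Mendes \cite{DGM} wrote the
equations for a general degree distribution and reported similar hysteresis
on scale-free networks. Equations of this type are justified rigorously in
\cite{Amini,Lelarge}.

Highly connected agents, or hubs, are known to alter the exponents of other
models. For the equilibrium Ising model the relevant degree exponents are
$\gamma=3$ and $5$ \cite{DGM,Dommers}; the equilibrium {\sc rfim} is treated
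by mean-field theory in \cite{Lee}. The closest precedent for the mechanism
found here is majority dynamics. There, degree-based mean-field
approximations single out $\gamma=5/2$ and the moment $\av{k^{3/2}}$
\cite{ZL,Chen}, and give $\gamma$-dependent exponents for $5/2<\gamma<7/2$
\cite{Alencar}. Those models have no quenched preferences, and their
transition is not that of a hysteresis curve.

In this paper we find the height--width law of the {\sc rfim} for every
degree distribution, with no mean-field approximation. The law of \cite{MB}
turns out to hold under a sharp moment condition and to fail otherwise. The
proof rests on a monotonicity property, which controls the whole opinion
curve, and on a uniform estimate of the contribution of hubs. Section II
states the results, Secs.~III and IV prove them, and Sec.~V treats
communities, skewed preferences and the fitting method of \cite{MB}.

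\section{A model for opinion shifts on a network}

Each of $N$ agents holds an opinion $S_i=\pm1$. The model has three
ingredients.
\begin{itemize}
\item (i) Independent preferences $\phi_i$, whose density $\rho$ is
continuous, positive, even, and nonincreasing on $[0,\infty)$. Gaussian,
logistic, Laplace and Cauchy densities all qualify.
\item (ii) A common field $F$, raised slowly from $-\infty$.
\item (iii) A coupling $J>0$ along the links of a configuration-model
network: agent $i$ has $k_i$ half-links, and half-links are paired uniformly
at random. As $N\to\infty$, the degree frequencies tend to a law $p_k$ and
the mean degree tends to $z=\av{k}\in(0,\infty)$. Brackets denote averages
over $p_k$, and $q_k=kp_k/z$.
\end{itemize}
All agents start at $-1$. Agent $i$ switches to $+1$ as soon as
\begin{equation}
\phi_i+F+J\sum_{j\sim i}S_j>0 .
\end{equation}
The rule is monotone, so the stable state reached at a given $F$ does not
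depend on the order of the switches.

Let $X_n$ be a sum of $n$ independent signs. We write $\PP_x,\E_x$ when each
sign has mean $x$. Put $\sigma(y)=\E\,\sgn(y+\phi)$, introduce the shifted
field $H=F-J$, and define
\begin{equation}\label{TU}
T(x,H)=\sum_k q_k\,\E_x\sigma(H+JX_{k-1}),\qquad
U(x,H)=\sum_k p_k\,\E_x\sigma(H+J+JX_k).
\end{equation}
Let $x(H)$ be the smallest root of $x=T(x,H)$. It is the mean opinion at one
end of a link when the other end is held at $-1$. The average opinion is
\begin{equation}
\cO(F)=U(x(H),H).
\end{equation}
These are the equations of \cite{DSS,DGM}. The next statement is essentially
known \cite{Amini,Lelarge}. We recall the argument, due to Janson and Luczak
\cite{JL}, to make clear that a finite mean degree suffices.

\begin{proposition}
If $x(\cdot)$ is continuous at $H$, then $N^{-1}\sum_iS_i\to\cO(F)$ in
probability.
\end{proposition}

\pf{Proof} Give each half-link an independent clock that rings at a uniform
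time in $[0,1]$. While some $+$ agent has an unpaired half-link, take one and
pair it with the next unpaired half-link to ring. The owner of the latter
gains a $+$ neighbour, and switches if it can. This reveals a uniform pairing
and stops at the stable state.

At a time $\tau=(1+x)/2$ up to the stop, an agent of degree $k$ is still at
$-1$ exactly when $\phi+F+J(2m-k)\le0$, where $m$ is the number of its clocks
that have rung. By the law of large numbers, these agents own
$Nz(1-\tau)[1-T(x,H)]/2+o(N)$ unpaired half-links. Each step removes two
half-links, so half the total number of unpaired ones is a death process of
rate two in the time $-\ln(1-\tau)$. That total is therefore
$Nz(1-\tau)^2+o(N)$. Both estimates are uniform in $\tau$, by monotonicity.
The $+$ agents thus own
\[
\tfrac12Nz(1-\tau)\,[T(x,H)-x]+o(N)
\]
unpaired half-links. The bracket is positive for $x<x(H)$. It is negative at
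$x=x(H')$ for any $H'>H$, and these points approach $x(H)$. The process
therefore stops at $x=x(H)+o(1)$, where the average opinion is
$U+o(1)$.\epf

Our first result says when the curve is smooth. Define
\begin{equation}\label{Lambda}
\Lambda(J)=\sum_{k\ge2}q_k(k-1)\,\PP_0\big(|\phi+JX_{k-2}|<J\big),\qquad
\Lambda_\infty=\sum_{k\ge2}q_k(k-1)\,m_{k-2},
\end{equation}
where $m_n=2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{2/(\pi n)}$.

\begin{theorem}\label{t1}
The curve $\cO(F)$ is continuous if and only if $\Lambda(J)\le1$. If
$\av{k^{3/2}}=\infty$, it has a jump for every $J>0$. Otherwise $\Lambda$
increases strictly from $0$ to $\Lambda_\infty<\infty$. A critical coupling
$J_c$ then exists exactly when $\Lambda_\infty>1$, and it is the unique root
of $\Lambda(J_c)=1$.
\end{theorem}

Since $(n+1)m_n\ge1$, with strict inequality for $n\ge2$, the condition
$\Lambda_\infty>1$ holds whenever $p_1=0$ and $p_k>0$ for some $k\ge4$.

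For $J<J_c$ let $\cS={\rm d}\cO/{\rm d}F$. Its height is $h=\sup\cS$, and its
width $w$ is the length of the set where $\cS\ge h/2$. The network enters
through one function,
\begin{equation}
\ell(x)=\av{k^{3/2}\min(1,kx^2)} .
\end{equation}
We write $a\asymp b$ when $a/b$ lies between two positive constants that
depend only on the laws of the network and of the preferences. The letter $C$
denotes such a constant.

\begin{theorem}\label{t2}
Suppose that $J_c\in(0,\infty)$ exists. As $\varepsilon=J_c-J\downarrow0$,
the product $\varepsilon h$ tends to a positive constant, the peak
concentrates at $F=J_c$, $hw\to0$, and
\begin{equation}\label{main}
\boxed{\ \frac1h\asymp\av{k^{3/2}\min\big(1,\,k\,h^2w^2\big)}\ }
\end{equation}
Consequently $h\asymp w^{-2/3}$ if $\av{k^{5/2}}<\infty$, whereas
$hw^{2/3}\to0$ if $\av{k^{5/2}}=\infty$. As $J\downarrow J_c$, the curve has
a jump whose size $\Delta$ satisfies $\ell(\Delta)\asymp J-J_c$.
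\end{theorem}

On regular graphs, these two theorems prove the conjecture of \cite{DSS}: for
every degree above three, the symmetric solution gives the critical point and
the critical field equals the coupling. For degree four, $\Lambda=1$ reads
$\PP(|\phi|<J)+\PP(|\phi|<3J)=4/3$. This agrees with the Gaussian standard
deviation $1.78126\,J$ given there.

To describe the shape of the peak, define for $\delta>1$
\begin{equation}\label{G}
\cG_\delta(y)=\frac1{1+\delta|u|^{\delta-1}},\qquad\mbox{where}\quad
y=u+\sgn(u)|u|^\delta .
\end{equation}
This function equals $1/2$ at $y_\delta=(1+1/\delta)\delta^{-1/(\delta-1)}$.

\begin{theorem}\label{t3}
Suppose that $J_c\in(0,\infty)$ exists. Set $\delta=3$ if
$\av{k^{5/2}}<\infty$, and $\delta=2\gamma-4$ if $k^\gamma p_k\to C_0>0$ with
$5/2<\gamma<7/2$. As $J\uparrow J_c$, $hw^\kappa$ tends to a positive
constant, where $\kappa=1-1/\delta$, and
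\begin{equation}\label{shape}
h^{-1}\cS(J+wt)\longrightarrow\cG_\delta(2y_\delta t)
\quad\mbox{uniformly in }t\in\mathbb{R}.
\end{equation}
Above $J_c$, $\Delta\asymp(J-J_c)^{1/(\delta-1)}$. In the borderline case
$\gamma=7/2$, $h\asymp w^{-2/3}[\ln(1/w)]^{-1/3}$.
\end{theorem}

In summary, scale-free networks fall into three regimes:
\begin{center}
\begin{tabular}{c|c|c}
degree exponent & $\kappa$ & jump exponent\\ \hline
$\gamma>7/2$ & $2/3$ & $1/2$\\
$5/2<\gamma<7/2$ & $(2\gamma-5)/(2\gamma-4)$ & $1/(2\gamma-5)$\\
$2<\gamma\le5/2$ & \multicolumn{2}{c}{a jump for every $J>0$}
\end{tabular}
\end{center}
The function $\cG_3$ is the mean-field shape used in \cite{MB}. At $\gamma=3$
one finds instead $\kappa=1/2$ and the pointed peak
$\cG_2(y)=(1+4|y|)^{-1/2}$.

\section{Smooth and discontinuous shifts}

The basic quantity is the probability that one neighbour decides the choice
of an agent. Set
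\[
\psi(y)=\PP(|y+\phi|<J)=\tfrac12[\sigma(y+J)-\sigma(y-J)],\qquad
a_n(x,H)=\E_x\psi(H+JX_n).
\]
The function $\psi$ is even and nonincreasing in $|y|$, and
$\sum_{j\in\mathbb Z}\psi(y+2Jj)=1$ for every $y$. For any function $g$,
\begin{equation}\label{russo}
\partial_x\E_xg(X_n)=\tfrac n2\,\E_x[g(X_{n-1}+1)-g(X_{n-1}-1)] .
\end{equation}
With subscripts on $T$ and $U$ denoting derivatives, this gives
\begin{equation}\label{Tx}
T_x(x,H)=\sum_{k\ge2}q_k(k-1)\,a_{k-2}(x,H),\qquad T_x(0,0)=\Lambda(J).
\end{equation}
Note also the symmetry $T(-x,-H)=-T(x,H)$.

If the means of the signs stay in a compact subset of $(-1,1)$, the standard
bound $\max_s\PP(X_n=s)\le C(n+1)^{-1/2}$ holds, whether or not the means are
equal. The sum rule for $\psi$ and the finite total variation of $\rho$ then
give
\begin{equation}\label{apriori}
a_n+|\partial_Ha_n|\le C(n+1)^{-1/2}.
\end{equation}
So when $\av{k^{3/2}}<\infty$, $T$ is continuously differentiable for $|x|<1$
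and $T_x$ is Lipschitz in $H$, locally uniformly in $x$.

The first lemma plays the role of the Griffiths--Hurst--Sherman inequality of
equilibrium ferromagnets \cite{GHS}.

\begin{lemma}\label{l1}
Let the $n$ signs have means $x_1,\dots,x_n\in[0,1)$, and let $H\ge0$. Then
$a_n=\E\,\psi(H+JX_n)$ is nonincreasing in $H$ and in each $x_i$.
\end{lemma}

\pf{Proof} The probability of $j$ plus signs, divided by $\binom nj$, is
proportional to the average of $\prod_{i\in I}(1+x_i)/(1-x_i)$ over sets $I$
of size $j$. Every factor is at least one, so this average is nondecreasing
in $j$. The histogram $b(y)=\PP(|X_n-y|<1)$ is therefore the product of the
unbiased histogram, which is even and unimodal, and a nonnegative
nondecreasing function. It follows that
\[
b(-v-t)\le b(-v+t)\qquad(v,t\ge0),
\]
apart from countably many $t$ for each $v$. Take $v=H/J$. With the same
exceptions,
\[
\PP(|v+X_n+1|<t)-\PP(|v+X_n-1|<t)=b(-v-t)-b(-v+t)\le0 .
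\]
Any continuous even function $g$ that decreases to zero on $[0,\infty)$ is a
nonatomic positive mixture of the indicators of $\{|y|<Jt\}$. Hence
\[
\E\,[g(H+JX_n+J)-g(H+JX_n-J)]\le0 .
\]
For $g=\rho$ the left side is $\partial_Ha_n$. For $g=\psi$, with the $i$th
sign left out, it is $2\,\partial_{x_i}a_n$.\epf

The second lemma measures the decrease $D_n(x)=a_n(0,0)-a_n(x,0)$, which is
nonnegative and nondecreasing on $[0,1]$ by Lemma~\ref{l1}. Clearly $D_0=0$.

\begin{lemma}\label{l2}
The following hold for $n\ge1$, uniformly for $J$ in compact subsets of
$(0,\infty)$.

(a) $D_n(x)\le Cn^{-1/2}\min(1,nx^2)$ on $[0,1]$.

(b) $D_n(x)=\sqrt{2/(\pi n)}\,(1-e^{-nx^2/2})(1+o(1))$ as $n\to\infty$,
uniformly in $x\in(0,1]$.

(c) For fixed $n$, $D_n(x)/x^2$ tends as $x\to0$ to a continuous function
$d_n(J)$. If $d_n(J)=0$, then $D_n\equiv0$.
\end{lemma}

\pf{Proof} Write $x=\tanh\theta$, so that
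\begin{equation}\label{tilt}
\PP_x(X_n=s)=\PP_0(X_n=s)\,(1-x^2)^{n/2}e^{s\theta}.
\end{equation}
For $s\ge1$ put $\omega_s=s[\psi(Js-J)-\psi(Js+J)]\ge0$. Summation by parts
and the sum rule for $\psi$ show that the $\omega_s$ of either parity add up
to one. By Dini's theorem these sums converge locally uniformly in $J$.
Pairing $s$ with $-s$ in Eq.~(\ref{russo}) gives
\begin{equation}\label{Dprime}
D_n'(x)=n(1-x^2)^{(n-1)/2}\sum_{s\ge1}\omega_s\,\PP_0(X_{n-1}=s)\,
\frac{\sinh s\theta}{s}.
\end{equation}
This proves (c), with $d_n=\frac n2\sum_s\omega_s\PP_0(X_{n-1}=s)$.

Since $\sinh(s\theta)/s\le\theta e^{s\theta}$, the term $s$ contributes at
most $n\theta\,\omega_s\PP_x(X_{n-1}=s)$. For $x\le1/2$ this is at most
$C\sqrt n\,x\,\omega_s$. Together with $D_n\le a_n(0,0)\le m_n$, this proves
(a).

The same bound allows us to take the limit term by term in
Eq.~(\ref{Dprime}). For any fixed $K$, uniformly in $nx^2\le K$,
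\[
D_n'(x)=\sqrt{2n/\pi}\;x\,e^{-nx^2/2}(1+o(1)).
\]
Integration gives (b) in this range. For $nx^2>K$, use
$D_n(\sqrt{K/n})\le D_n(x)\le m_n$ and let $K\to\infty$.\epf

Thus an agent of large degree $k$ is undecided with probability of order
$k^{-1/2}$, but only while $|x|$ is below about $k^{-1/2}$. This is the
origin of the half-integer moments.

For $\av{k^{3/2}}<\infty$, define the even function
$L(x)=\Lambda-T_x(x,0)=\sum_kq_k(k-1)D_{k-2}(|x|)$. If $\Lambda(J_c)=1$, then
\begin{equation}\label{Ll}
L(x)\asymp\ell(x)\qquad\mbox{for $|x|<1$ and $J$ near $J_c$}.
\end{equation}
The upper bound is Lemma~\ref{l2}(a). For the lower bound, some $k$ with
$q_k>0$ has $d_{k-2}(J_c)>0$. Otherwise (c) would give $T(x,0)\equiv x$ at
$J_c$, whereas $T(1,0)<1$ because $\rho>0$. Hence $L(x)\ge x^2/C$ near $J_c$.
This controls any finite number of terms of $\ell$, and (b) controls the
remaining ones.

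\pf{Proof of Theorem~\ref{t1}} By the sum rule and dominated convergence,
$a_n(0,0)/m_n\to1$. So $\Lambda$ is finite exactly when $\av{k^{3/2}}$ is.
The unbiased histogram equals $\sum_{r\ge1}\nu_r{\bf 1}\{|y|<r\}$ almost
everywhere, with $\nu_r\ge0$ and $\sum_r\nu_r=m_n$. Therefore
\[
a_n(0,0)=\sum_r\nu_r\,\PP(|\phi|<Jr).
\]
This rises from $0$ to $m_n$ as $J$ grows. Its derivative lies in
$(0,m_n/J]$, because $2y\rho(y)\le1$. When finite, $\Lambda$ is thus
continuously differentiable, with $\Lambda'>0$ and limits $0$ and
$\Lambda_\infty$.

Suppose $\Lambda\le1$. For $x>0$ and $H\ge0$, Lemma~\ref{l1} gives
$T_x\le\Lambda-L(x)<1$, where Eq.~(\ref{Ll}) is used if $\Lambda=1$. So
$x-T(x,H)$ increases strictly on $[0,1]$. By symmetry, $T(x,H)\ge T(x,0)>x$
for $x<0$ and $H\ge0$. The root $x(H)$ is therefore unique and nonnegative
for $H\ge0$. By symmetry it is unique for all $H$, hence odd and continuous.

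Suppose $1<\Lambda\le\infty$. Each term of $T(x,0)$ is concave on $[0,1]$ and
vanishes at $0$, so $T(x,0)/x\uparrow\Lambda$ as $x\downarrow0$. Since
$T(1,0)<1$, there is a unique positive root $x_0$ at $H=0$. For $|x|<1$, let
$\cH(x)$ be the unique field with $T(x,\cH(x))=x$. This function is
continuous and odd, and $x(H)$ is the first point at which it reaches $H$. It
is negative on $(-1,-x_0)$ and on $(0,x_0)$, and positive on $(-x_0,0)$. At
$H_*=\max_{[-x_0,0]}\cH$, the root therefore jumps from some
$x_-\in(-x_0,0)$ to some $x_+\ge x_0$. As $U$ increases strictly with $x$,
$\cO$ jumps too.\epf

\section{Height and width of the peak}

We use repeatedly that, for $x>0$, $\ell(x)$ is nondecreasing and
$\ell(x)/x^2$ is nonincreasing. Multiplying $x$ by a constant thus changes
$\ell$ by a bounded factor, and $\int_0^x\ell\asymp x\ell(x)$. Also
$\ell(x)\to0$ as $x\to0$.

\pf{Proof of Theorem~\ref{t2}} Put $\eta=1-\Lambda(J)$, so that
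$\eta/\varepsilon\to\Lambda'(J_c)>0$. For $J<J_c$, parametrize the opinion
curve by $x$, with $H=\cH(x)$. Implicit differentiation gives
\begin{equation}\label{slope}
\cS=U_H+\frac{U_xT_H}{1-T_x}.
\end{equation}
The functions $U_H$, $T_H$ and $U_x$ are positive and continuous in
$(x,H,J)$. The first two are at most $2\rho(0)$, and $U_x\le z$. Let
$B=T_H$ and $A=U_xT_H$ be the values at $(0,0,J_c)$.

Along the curve, $x$ and $H$ have the same sign. Lemma~\ref{l1} then gives
$1-T_x\ge\eta+L(x)$, and hence the global bound
\begin{equation}\label{global}
\cS\le\frac{C}{\eta+L(x)}.
\end{equation}
Next, write $x=T(x,H)$ as $x-T(x,0)=T(x,H)-T(x,0)$. As $(x,J)\to(0,J_c)$ we
have $H\to0$, and this becomes
\begin{equation}\label{eos}
\eta x+\int_0^xL(x')\,{\rm d}x'=(B+o(1))\,H ,
\end{equation}
for either sign of $\eta$. For $\eta>0$ it implies
$|H|\le C|x|(\eta+L(x))$. Since $T_x$ is Lipschitz in $H$, we obtain
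$1-T_x=(\eta+L(x))(1+O(x))$. Therefore
\begin{equation}\label{local}
\cS=\frac{A+o(1)}{\eta+L(x)}\qquad\mbox{as }x\to0,\ J\uparrow J_c .
\end{equation}

By Eqs.~(\ref{Ll}) and (\ref{global}), $\cS$ stays bounded away from $x=0$.
Equation (\ref{local}) then gives $\eta h\to A$. Define $0<x_1<x_2$ by
$L(x_1)=\eta/2$ and $L(x_2)=2\eta$. Both tend to zero. For small $\eta$, the
set where $\cS\ge h/2$ contains $[-x_1,x_1]$ and lies in $[-x_2,x_2]$. Thus
$2\cH(x_1)\le w\le2\cH(x_2)$. Equation (\ref{eos}) gives
$\cH(x_i)\asymp\eta x_i$, so
\[
x_1/C\le hw\le Cx_2 .
\]
It follows that $hw\to0$ and $\ell(hw)\asymp\eta\asymp1/h$, which is
Eq.~(\ref{main}). An equivalent form is
\begin{equation}\label{equiv}
\frac1{h^3w^2}\asymp\av{k^{3/2}\min\big(k,(hw)^{-2}\big)} .
\end{equation}
The right side tends to $\av{k^{5/2}}$, finite or not. This proves the
criterion for the two-thirds law.

Finally let $J>J_c$, so that $\eta<0$. The root $x_0$ satisfies
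$\int_0^{x_0}L=|\eta|x_0$, whence $\ell(x_0)\asymp|\eta|$. Equation
(\ref{eos}) gives $H_*\le C|\eta|x_0$. At the upper end of the jump,
\[
\int_0^{x_+}L-|\eta|x_+=T(x_+,H_*)-T(x_+,0)\le2\rho(0)H_*\le C|\eta|x_+ .
\]
So $\ell(x_+)\le C|\eta|$, and $x_+\to0$. Now $\Delta\asymp x_+-x_-$, which
lies between $x_0$ and $2x_+$. Hence
$\ell(\Delta)\asymp|\eta|\asymp J-J_c$.\epf

\pf{Proof of Theorem~\ref{t3}} We first show that, as $(x,J)\to(0,J_c)$,
\begin{equation}\label{power}
L(x)=(c+o(1))\,|x|^{\delta-1},\qquad c>0 .
\end{equation}
If $\av{k^{5/2}}<\infty$, this follows from Lemma~\ref{l2}(a,c) and dominated
convergence, with $c=\sum_kq_k(k-1)d_{k-2}(J_c)$. In the scale-free case, any
finite number of terms contributes $O(x^2)$, which is negligible. By
Lemma~\ref{l2}(b), the rest is a Riemann sum in the variable $t=kx^2$. It
gives Eq.~(\ref{power}) with $\delta-1=2\gamma-5$ and
\begin{equation}\label{c}
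c=\frac{C_0}{z}\sqrt{\frac2\pi}\int_0^\infty
t^{3/2-\gamma}\,(1-e^{-t/2})\,{\rm d}t .
\end{equation}
The integral converges precisely for $5/2<\gamma<7/2$.

Set $x_\eta=(\delta\eta/c)^{1/(\delta-1)}$, $x=x_\eta u$ and
$y=BH/(\eta x_\eta)$. Equations (\ref{eos}) and (\ref{local}) give
\[
y\to u+\sgn(u)|u|^\delta,\qquad
\frac{\eta\cS}{A}\to\frac1{1+\delta|u|^{\delta-1}},
\]
locally uniformly in $u$. The map $u\mapsto y$ is increasing, and
Eq.~(\ref{global}) gives $\eta\cS\le C/(1+|u|^{\delta-1})$ everywhere. So
$\eta\cS/A\to\cG_\delta(y)$ uniformly in $y$. Since $\cG_\delta$ decreases
strictly in $|y|$,
\[
h=\frac{A+o(1)}{\eta},\qquad
w=\frac{2(1+1/\delta)+o(1)}{B\,c^{1/(\delta-1)}}\;\eta^{\delta/(\delta-1)} .
\]
This gives $\kappa=1-1/\delta$ and Eq.~(\ref{shape}). The jump exponent
follows from $\ell(x)\asymp x^{\delta-1}$. For $\gamma=7/2$,
Eq.~(\ref{equiv}) reads $h^3w^2\ln[1/(hw)]\asymp1$, which gives the
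logarithmic correction.\epf

\section{Communities, skewed preferences and Gaussian fits}

\subsection{Networks with communities}

Consider any sequence of graphs that converges locally, in probability, to a
Galton--Watson tree with finitely many classes of links. An agent reached
through a link of class $e$ has $n_f$ further links of class $f$, and
$n=\sum_fn_f$ in all. We write $\E_e$ for the average over these numbers. We
assume that every class occurs at the root with positive probability, that
every class can be reached from every other, and that the root degree has
$\av{k^{3/2}}<\infty$. A link can be read from either end, so $n+1$ has law
$q_k$ once averaged over classes. Sparse irreducible stochastic block models,
with or without degree correction, are examples.

\begin{theorem}\label{t4}
Let $\Lambda(J)$ be the Perron eigenvalue of the matrix
$\E_e[n_f\,a_{n-1}(0,0)]$, and suppose $\Lambda(J_c)=1$. For $J<J_c$ the
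average opinion converges in probability to a continuously differentiable
function of $F$. As $J\uparrow J_c$, $h\asymp1/\varepsilon$, $hw\to0$, and
Eq.~(\ref{main}) holds.
\end{theorem}

\pf{Proof} Now $x=(x_e)$ is a vector. Define $T_e(x,H)=\E_e\sigma(H+JX_n)$,
where $n_f$ of the signs have mean $x_f$, and define $U$ likewise at the
root. Let $M(x,H)$ be the Jacobian of $T$ in $x$. The matrix in the statement
is $M_0=M(0,0)$, and $\Lambda'>0$ as before. By Lemma~\ref{l1}, the entries
of $M$ are nonincreasing for $x,H\ge0$.

The monotone map $T$ has least and greatest fixed points $x^\pm$. At $H=0$ we
have $x^-=-x^+$ and $0\le x^+\le M_0x^+$, so $x^\pm=0$ when $\Lambda<1$. For
$H\ge0$ it follows that $x^-\ge0$ and $0\le x^+-x^-\le M_0(x^+-x^-)$. The
fixed point is thus unique, and by symmetry this holds for all $H$.

To pass to finite graphs, put signs $\mu_{i\to j}$ on directed links and
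consider the monotone map
\[
(\Phi\mu)_{i\to j}=\sgn\Big(\phi_i+H+J\sum_{l\sim i,\,l\ne j}\mu_{l\to i}\Big).
\]
By induction, $(\Phi^r(-1))_{i\to j}\le S_i$ for all $r$. Next, run the
dynamics in parallel rounds at fixed $F$, and let $\mu^*_{i\to j}=+1$ exactly
when $i$ switches strictly before $j$. Then $\mu^*\le\Phi\mu^*$, so
$\mu^*\le\Phi^r(+1)$. Hence $S_i$ lies between the values of
$\sgn(\phi_i+F+J\sum_l\mu_{l\to i})$ at $\mu=\Phi^r(\pm1)$. These bounds
depend on a finite neighbourhood of $i$, so their averages converge to
$U(T^r(\pm1),H)$. By uniqueness, the two limits merge as $r\to\infty$.

Let $\lambda\le\Lambda$ be the Perron eigenvalue of $M$ along the curve, and
put $\eta=1-\Lambda$. We have
\[
\frac{{\rm d}x}{{\rm d}H}=(I-M)^{-1}T_H,\qquad
\cS=U_H+\nabla U\cdot\frac{{\rm d}x}{{\rm d}H}.
\]
Take $0\le H\le1$ and $J$ near $J_c$. Then the $x_e$ stay away from $1$, and
the nonzero entries of $M$ are $\asymp1$. So are the components of its Perron
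vectors and of $T_H$. Therefore ${\rm d}x_e/{\rm d}H\asymp1/(1-\lambda)$ for
every $e$, and each $x_e$ is comparable to the mean $\xi$ of the components.

Multiplying $M_0-M$ by the left Perron vector of $M_0$ and the right Perron
vector of $M$ shows that $\Lambda-\lambda\asymp\sum_{e,f}(M_0-M)_{ef}$. By
Lemma~\ref{l1} and Eq.~(\ref{apriori}), this sum lies between
$L(\min_ex_e)$ and $L(\max_ex_e)+CH$, where now
$L(\xi)=\sum_e\E_e[nD_{n-1}(\xi)]$. This $L$ does not vanish identically at
$J_c$. If it did, $T(\cdot,0)$ would be linear on the positive cube and would
fix the Perron vector with largest component $1$, contradicting $T_e<1$. So
$L\asymp\ell$, as in Eq.~(\ref{Ll}), and
\[
\frac{\eta+\ell(\xi)}{C}\le1-\lambda\le C\,[\eta+\ell(\xi)+H],\qquad
\frac{{\rm d}H}{{\rm d}\xi}\asymp1-\lambda .
\]
Gronwall's inequality gives $H\asymp\xi\,[\eta+\ell(\xi)]$.

For $H\ge1$, $\cS$ is bounded because $M$ decreases along the curve. Negative
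$H$ follows from the symmetry of $T$. Near the critical point, simplicity of
the Perron eigenvalue gives $\cS=(A+o(1))/(1-\lambda)$ with $A>0$. Hence
$\eta h\to A$, and the set where $\cS\ge h/2$ lies between
$\{\ell(\xi)\le\eta/C\}$ and $\{\ell(\xi)\le C\eta\}$. As in
Theorem~\ref{t2}, this yields $hw\to0$ and $\ell(hw)\asymp1/h$.\epf

\subsection{Skewed preferences}

For $\gamma<3$, the new exponents do not require exactly symmetric
preferences.

\begin{proposition}\label{p2}
In Theorem~\ref{t3}, let $5/2<\gamma<3$. Let $\tilde\rho$ be any continuous
density of bounded variation, and suppose that $\rho$ and $\tilde\rho$ have
finite first moments. For all small $\alpha>0$, the model with density
$(1-\alpha)\rho+\alpha\tilde\rho$ has a coupling $J_c(\alpha)$ such that, as
$J\uparrow J_c(\alpha)$, $h$ diverges and $hw^\kappa$ tends to a positive
constant. Equation (\ref{shape}) holds with the peak centred at $J+\cH(0)$.
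\end{proposition}

\pf{Proof} The formula for $T_x$ and Eqs.~(\ref{apriori}) and (\ref{slope})
do not use symmetry. All estimates below are uniform for $\alpha\le1/2$ and
$J$ near $J_c$. For bounded $H$, the first moment gives
$\sum_s|s|\psi(H+Js)\le C$, and so $a_n(0,H)/m_n\to1$ uniformly. From
Eq.~(\ref{tilt}) and $|e^{s\theta}-1|\le|s\theta|(1+e^{s\theta})$,
\[
\big|a_n(x,H)-(1-x^2)^{n/2}a_n(0,H)\big|\le C|x|(n+1)^{-1/2}
\qquad(|x|\le\tfrac12).
\]
Let $\lambda(x)=T_x(x,\cH(x))$. Since $\cH'=(1-\lambda)/T_H$, we have
$\cH(x)=\cH(0)+O(x)$. Summing over $k$ as in Eq.~(\ref{c}) gives
\begin{equation}\label{cusp}
\lambda(x)=\lambda(0)-(c+o(1))|x|^{2\gamma-5}+O(x).
\end{equation}
The last term is negligible because $2\gamma-5<1$. So
$\lambda(x)\le\lambda(0)-\frac c2|x|^{2\gamma-5}$ on a fixed interval
$|x|\le\bar x$.

Near $x=\pm1$, $\lambda$ is uniformly small. Indeed, for $x\ge1/2$ and
$H\ge0$, the event $|H+\phi+JX_n|<J$ requires $X_n<n/4$ or $\phi<J-Jn/4$. The
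Chebyshev and Markov inequalities then give $(n+1)a_n\le C$. Dominated
convergence gives $T_x\to0$ as $H\to\infty$, and $\cH(x)\to\infty$ as
$x\to1$. The case $x\to-1$ is the same.

For $\alpha=0$ and $J=J_c$, we have $\lambda\le1-L(\bar x)$ on
$|x|\ge\bar x$. By continuity, $\lambda$ stays uniformly below one there for
small $\alpha$ and for $J$ in a fixed interval around $J_c$. For small
$\alpha$, $\lambda(0)$ still crosses one in that interval. Let $J_c(\alpha)$
be the first point where it equals one, and put $\eta=1-\lambda(0)$. Equation
(\ref{cusp}) and $\cH'=(1-\lambda)/T_H$ now give
Eqs.~(\ref{global})--(\ref{local}) and (\ref{power}), with $L$ replaced by
$\lambda(0)-\lambda$ and $H$ by $H-\cH(0)$. The rescaling in the proof of
Theorem~\ref{t3} then applies.\epf

\subsection{Gaussian fits of the peak}

In \cite{MB}, heights and widths are obtained by fitting a Gaussian. Consider
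the least-squares fit of $\cS$ on the whole $F$ axis, where a constant
background is necessarily zero.

\begin{proposition}\label{p3}
In Theorem~\ref{t3}, let $J\uparrow J_c$. If $\kappa>1/2$, the fitted height
and width are $\asymp h$ and $\asymp w$. If $\kappa<1/2$, they stay bounded
away from zero and infinity, although $h\to\infty$.
\end{proposition}

\pf{Proof} The best fit to a nonnegative $f\in L^2$ maximizes the overlap of
$f$ with Gaussians of unit $L^2$ norm. These Gaussians tend weakly to zero
when their centre or the logarithm of their width diverges. So if
$f_\varepsilon\to f\ne0$ in $L^2$, the fitted heights and widths of
$f_\varepsilon$ stay in a compact subset of $(0,\infty)$.

Equations (\ref{global}), (\ref{eos}) and (\ref{power}) give
$\cS\le C|H|^{-\kappa}$ for $|H|\le1$. For $|H|>1$, $\cS$ is bounded, and
$\int\cS\,{\rm d}F=2$. Suppose $\kappa>1/2$. The left side of
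Eq.~(\ref{shape}) is at most $C\min(1,|t|^{-\kappa})$ for $|wt|\le1$, and its
squared norm elsewhere is at most $C/(h^2w)\to0$. So Eq.~(\ref{shape}) holds
in $L^2$, which proves the first claim. Suppose $\kappa<1/2$. Then
$\cS(J+\cdot)$ converges in $L^2$, without rescaling, to its value at $J_c$.
This follows from dominated convergence for $|H|\le1$, and from Scheff\'e's
lemma and boundedness for $|H|>1$.\epf

\section{Conclusion}

We have determined the relation between the height and the width of the
opinion peak on sparse random networks. The two-thirds law of Michard and
Bouchaud is a theorem when $\av{k^{5/2}}$ is finite, and it requires no
differentiability of the density of preferences. It is false when that moment
diverges. On scale-free networks $\kappa$ takes every value in $(0,2/3]$, so
the exponent depends on topology even far from any low-dimensional lattice.

We have analysed no new data. The exponents reported in \cite{MB}, between
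$0.62$ and $0.71$ with errors of $0.07$ or more, are compatible with $2/3$
and also with somewhat smaller values. Our results add two cautions for
future comparisons. An exponent below $2/3$ can come from hubs and need not
contradict the {\sc rfim}. Also, for $\gamma<3$ a Gaussian fit misses the
divergence altogether, so the width should be measured at half height.

Several questions remain open. We have taken $N\to\infty$ before
$J\to J_c$, and have not described the rounding of the peak in a finite
population. Skewed preferences are covered only when the skew is small and
$\gamma<3$. For $3\le\gamma<7/2$, the linear term in Eq.~(\ref{cusp})
competes with the contribution of hubs and may change the exponent. Finally,
networks with many short loops, and agents who weight each acquaintance less
when they have more of them, need not have the symmetry used here.

\end{document}
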